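# Chaotic integral vortices of codimension seven and eight in Hamiltonian systems with discontinuous right-hand side

Claude

*Autonomous unpublished manuscript*

We study trajectories of a piecewise smooth Hamiltonian system that reach a given point in finite time after infinitely many switchings. Zelikin, Lokutsievskiy and Hildebrand showed that, at a junction of three smoothness domains, such trajectories can be governed by a topological Markov chain, and that this behaviour is structurally stable in codimension 76. We lower the codimension to 8 and obtain the same entropy. We also show that the junction is not needed: on a single switching hypersurface chaos occurs in codimension 7, the codimension of the classical Fuller points. Both phenomena are stable with four degrees of freedom. The proofs use no numerical computation.

## 1. Introduction

For a control-affine problem with control in a polytope, the Pontryagin Maximum Principle produces a Hamiltonian $H=\max_iH_i$ with smooth $H_i$. A typical trajectory consists of *links*, on each of which one $H_i$ is maximal, separated by *switchings*. Accumulation of switchings in finite time is called *chattering*. The union of the trajectories passing through a singular point is its *integral vortex*.

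For two Hamiltonians, Kupka [2] and Zelikin and Borisov [3] proved that chattering is stable at points where seven Poisson brackets vanish and the brackets of fifth order lie in a suitable open set. The switching times in their families are asymptotically geometric.

Chaotic vortices were discovered by Zelikin, Lokutsievskiy and Hildebrand [1, Theorems 7 and 8] at *strange points*, where three smoothness domains meet. Their definition requires at least 16 degrees of freedom, and structural stability is obtained on a manifold of codimension 76. The proof rests on a horseshoe found numerically in an optimal control problem. Under an additional symmetry condition they identify a Markov chain of entropy $0.4057\ldots$ for the switchings. Both ordinary and chaotic chattering have since been carried over to sub-Finsler geometry [4]. We know of no earlier reduction of the number 76.

Our results, stated precisely in Section 4.2, compare with [1] as follows.

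| | Smoothness domains | Codimension | Phase dimension of stable examples | Entropy per switching, in bits |
|---|---|---|---|---|
| [1] | 3 | 76 | at least 76 | positive; $0.4057\ldots$ in the symmetric case |
| Theorem 2 | 3 | **8** | **8** | $0.4057\ldots$ on an open set |
| Theorem 1 | **2** | **7** | **8** | $0.3471\ldots$ on an open set |

Our points form a different class from the strange points, so the theorems do not contain those of [1] as special cases. We assert neither optimality of the trajectories nor bounds on Hausdorff dimension, and we do not claim that 7 and 8 are minimal.

The descending system of Poisson brackets and its blow-up are taken from [1]; see also [2, 3]. The source of chaos is an explicit self-similar trajectory into which a short link may or may not be inserted once per period, independently in different periods. This is a grazing bifurcation in the sense of Nordmark [5] in Theorem 1, and a border collision in the sense of Nusse and Yorke [6] in Theorem 2. Solving for an orbit with a prescribed code in a space of sequences is a standard device, used for example in [7].

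The work has two parts. Sections 2 and 3 treat a model system and the coding. Section 4 transfers the result to general Hamiltonian systems.

## 2. Simplest properties of the model system

### 2.1. Formulation and symmetry

Let $C$ be a constant and $N(t,\xi)$ a homogeneous cubic polynomial. For $t<0$ consider

$$
\dot\xi=u,\qquad \dot z=\xi,\qquad \dot\eta=Cz,\qquad \dot\phi=\eta+N(t,\xi),\qquad u=\operatorname{sign}\phi. \tag{1}
$$

For $N=0$ and $C<0$ this is the Hamiltonian system of Fuller's problem. The dilations

$$
g(\lambda):(t,\xi,z,\eta,\phi)\mapsto(\lambda t,\lambda\xi,\lambda^2z,\lambda^3\eta,\lambda^4\phi),\qquad\lambda>0,
$$

take solutions to solutions.

### 2.2. A family of self-similar trajectories

For parameters $\alpha,\beta$ put $C=-36+96\alpha-69\beta$ and

$$
\begin{aligned}
N={}&-(4t^3+9t^2\xi+24t\xi^2+21\xi^3)+\alpha(6t^3-9t^2\xi-12t\xi^2-\xi^3)\\
&+\tfrac{\beta}{16}(-83t^3+57t^2\xi+135t\xi^2+75\xi^3).
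\end{aligned}\tag{2}
$$

Define a first link, with $u=1$ and $t=-6+v$, $0\le v\le1$, by

$$
\begin{gathered}
\xi=2+v,\qquad z=-\tfrac{26}3+2v+\tfrac{v^2}2,\qquad \eta=C\left(\tfrac{52}3-\tfrac{26}3v+v^2+\tfrac{v^3}6\right),\\
\phi=16v(1-v)(v^2-2\alpha v+\beta).
\end{gathered}
$$

Define a second link, with $u=-1$ and $t=-3-r$, $0\le r\le2$, by

$$
\begin{gathered}
\xi=1+r,\qquad z=-\tfrac{13}6-r-\tfrac{r^2}2,\qquad \eta=C\left(\tfrac{13}6+\tfrac{13}6r+\tfrac{r^2}2+\tfrac{r^3}6\right),\\
\phi=-r(2-r)\left(\beta-\left(2\alpha-\tfrac\beta4\right)r+\left(2-3\alpha+\tfrac{13}8\beta\right)r^2\right).
\end{gathered}
$$

**Lemma 1.** *These links satisfy the four differential equations in (1) and join continuously at $t=-5$. The point at $t=-3$ is the image of the point at $t=-6$ under $g(1/2)$.*

*Proof.* Only the equation for $\phi$ needs attention. On the first link both $\dot\phi$ and $\eta+N$ equal
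$$16\beta-(64\alpha+32\beta)v+(48+96\alpha)v^2-64v^3.$$
On the second link both equal
$$2\beta-(8\alpha+\beta)r+(12-12\alpha+9\beta)r^2-\left(8-12\alpha+\tfrac{13}2\beta\right)r^3.\qquad\square$$

The images of the two links under $g(2^{-j})$, $j\ge0$, form a self-similar curve entering the origin. On it
$$\dot\phi(-6)=16\beta,\qquad \dot\phi(-5)=-s,\qquad \dot\phi(-3)=2\beta,\qquad\text{where } s=16(1-2\alpha+\beta).$$
For $\alpha=\beta=0$ we have $N_\xi=48v-120v^2$ on the first link and $N_\xi=12r-24r^2$ on the second. The integrals of $N_\xi$ over the links are then $-16$ and $-40$.

We use two subfamilies, each with a *critical instant* $t_*$.

**Case A:** $\beta=\alpha^2$ with $\alpha>0$ small, and $t_*=-6+\alpha$. The last factor of $\phi$ on the second link has discriminant $-4\alpha^2+O(\alpha^3)$, so $\phi<0$ inside that link. Inside the first link $\phi>0$, except for a double zero at $t_*$. From (2),

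$$
N_\xi=48(v-\alpha)+O(\alpha^2)\qquad(0\le v\le\alpha). \tag{3}
$$

We have $\ddot\phi=Cz+N_t+uN_\xi$, and at $t_*$ this equals $32\alpha(1-\alpha)$ for $u=1$. Hence

$$
\ddot\phi(t_*)=32\alpha+O(\alpha^2)>0\quad\text{for both values } u=\pm1. \tag{4}
$$

**Case B:** $\alpha=0$ with $\beta>0$ small, and $t_*=-5$. Here $\phi$ has the sign of $u$ inside both links. The function $5\xi+3t$ equals $8(v-1)$ on the first link and $2(r-2)$ on the second. It is therefore negative except at $t_*$.

### 2.3. Behaviour of trajectories near the self-similar ones

Let $q=(\delta\xi,\delta z,\delta\eta,\delta\phi)^T$ be a variation along the self-similar curve, and let $e_1,\dots,e_4$ be the standard basis. In Case A no switching is made at $t_*$.

An interval of length $\ell$ without switchings, with $n=\int N_\xi\,dt$, acts on $q$ by the matrix $L(\ell,n)$ below. A switching with $|\dot\phi|=w$ acts by $J(w)$.

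$$
L(\ell,n)=\begin{pmatrix}1&0&0&0\\ \ell&1&0&0\\ C\ell^2/2&C\ell&1&0\\ C\ell^3/6+n&C\ell^2/2&\ell&1\end{pmatrix},\qquad J(w)=I+\frac2w\,e_1e_4^T.
$$

Put $D=\operatorname{diag}(2,4,8,16)$. The rescaled monodromy over one period, based just before $t_*$, is

$$
M=\begin{cases}L(\alpha,n_0)\,D\,J(2\beta)\,L(2,n_2)\,J(s)\,L(1-\alpha,n_1)&\text{in Case A},\\[2pt] L(1,n_1)\,D\,J(2\beta)\,L(2,n_2)\,J(s)&\text{in Case B}.\end{cases}
$$

Here each $n_i$ is the integral of $N_\xi$ over the corresponding interval. Differentiating the dilated curves with respect to $\lambda$ gives the nonzero variation
$$e=(\xi-tu,\ 2z-t\xi,\ 3\eta-Ctz,\ 4\phi-t\dot\phi)^T,$$
which we evaluate just before $t_*$. By self-similarity, $Me=e$.

The following vector $b$, covector $\gamma$ and number $d$ will describe the insertion of a short link:

$$
\begin{array}{llll}
\text{Case A:}& b=-2e_1,&\gamma=e_4^T,&d=0;\\[2pt]
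\text{Case B:}& b=\frac8se_1-5e_4,&\gamma=-5e_1^T-\frac8se_4^T,&d=\frac8s.
\end{array}\tag{5}
$$

In both cases $\gamma b=0$ and $\gamma e=0$. For the latter, note that in Case B the first and last entries of $e$ are $8$ and $-5s$.

**Lemma 2.** *In either case let $\beta>0$ be sufficiently small. Then $M$ acts on $\mathbb R^4/\mathbb Re$ with eigenvalues $32,\Lambda,m$, where $\Lambda>1>m>0$. Modulo $e$, the vector $b$ is a sum $b_\Lambda+b_m$ of eigenvectors for $\Lambda$ and $m$. The number $\chi=\gamma b_\Lambda=-\gamma b_m$ satisfies*

$$
\chi-d>2|\chi|\left(\frac m{1-m}+\frac1{\Lambda-1}\right). \tag{6}
$$

*Proof.* The matrices $L$ and $J$ preserve the symplectic form
$$\Omega(q,q')=q_1q_4'-q_4q_1'-q_2q_3'+q_3q_2',$$
and $D$ multiplies it by 32. Let $e^\perp$ be the $\Omega$-orthogonal complement of $e$. Since $Me=e$, the matrix $M$ acts on $\mathbb R^4/e^\perp$ as multiplication by 32, and on $e^\perp/\mathbb Re$ with determinant 32. Its eigenvalues $\Lambda,m$ on the latter plane thus satisfy
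$$\Lambda m=32,\qquad \Lambda+m=\operatorname{tr}M-33.$$
The covector $\gamma$ is a nonzero multiple of $\Omega(\cdot,b)$, so $\gamma e=0$ gives $b\in e^\perp$. If $\Lambda\ne m$, the decomposition of $b$ follows, and
$$\chi=\frac{\gamma Mb}{\Lambda-m}.$$

Now let $\beta\to0$. Then $C\to-36$, $s\to16$, $n_1\to-16$, $n_2\to-40$, and $\beta J(2\beta)\to e_1e_4^T$. At the limiting values,

$$
f:=L(1,-16)e_1=(1,1,-18,-22)^T,\qquad f^*:=e_4^TL(2,-40)J(16)=(-88,-72,2,-10).
$$

Thus $f^*f=24$. In both cases $\beta\operatorname{tr}M\to2f^*f=48$, so $\Lambda\sim48/\beta$ and $m\to+0$. In particular the bracket in (6) tends to zero.

In Case B we have $\gamma f\to6$ and $f^*b\to6$. Hence $\beta\,\gamma Mb\to2\cdot6\cdot6=72$ and $\chi\to3/2$. Since $d\to1/2$, inequality (6) follows.

In Case A, (3) gives $n_0=-24\alpha^2+O(\alpha^3)$. Therefore
$$e_4^TL(\alpha,n_0)D=\left(-48\alpha^2+O(\alpha^3),\ O(\alpha^2),\ 8\alpha,\ 16\right).$$
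After multiplication by $J(2\alpha^2)$ this row tends to $-32e_4^T$. Consequently $\gamma Mb\to(-32)\cdot24\cdot(-2)=1536$, and $\chi\sim32\alpha^2>0$. Since $d=0$, inequality (6) follows again. $\square$

From now on we fix, in each case, parameters for which Lemma 2 and the assertions of Section 2.2 hold.

## 3. Coding by the Bernoulli shift

In the next lemma $\delta$ stands for the length of an optional link, and $\psi$ for the distance from the surface on which that link would begin.

**Lemma 3.** *Let $p=(\nu,\zeta,y)$, where $\nu,\zeta\in\mathbb R$ and $y$ lies in a finite-dimensional normed space. Let*

$$
P^0(p,\delta)=\bigl(\rho\nu,\ m(\zeta+b_s\delta),\ U(y+b_u\delta)\bigr),\qquad \psi^0(p,\delta)=1+\gamma_s\zeta+\gamma_uy+d\delta,
$$

*where $\rho,m\in(0,1)$ and the spectrum of $U$ lies outside the closed unit disc. Suppose that*

$$
\Delta:=\gamma_ub_u-d>2\kappa,\qquad \kappa:=\frac{m|\gamma_sb_s|}{1-m}+\sum_{k\ge1}|\gamma_uU^{-k}b_u|.
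$$

*Then there are $a,R,\theta>0$ with the following property. Let $(P,\psi)$ be $\theta$-close to $(P^0,\psi^0)$ in the $C^1$ norm on the ball $|(p,\delta)|\le R$. For every $\sigma\in\{0,1\}^{\mathbb N_0}$ and $(\nu_0,\zeta_0)\in[0,1]\times[-a,a]$, there is exactly one sequence $(p_n,\delta_n)_{n\ge0}$ in this ball with the given $\nu_0,\zeta_0$ such that*

$$
p_{n+1}=P(p_n,\delta_n),\qquad \delta_n=0\ \text{ if }\sigma_n=0,\qquad \psi(p_n,\delta_n)=0\ \text{ if }\sigma_n=1. \tag{7}
$$

*It satisfies $\psi(p_n,\delta_n)>0$ when $\sigma_n=0$, $\delta_n>0$ when $\sigma_n=1$, and $|\zeta_1|<a$. Each term depends continuously on $(\sigma,\nu_0,\zeta_0)$.*

*Proof.* First take $(P,\psi)=(P^0,\psi^0)$. For bounded sequences the recurrence is equivalent to

$$
\nu_n=\rho^n\nu_0,\qquad \zeta_n=m^n\zeta_0+\sum_{k<n}m^{n-k}b_s\delta_k,\qquad y_n=-\sum_{k\ge0}U^{-k}b_u\delta_{n+k}.
$$

Hence $\psi^0(p_n,\delta_n)=1-\Delta\delta_n+r_n$, where
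$$r_n=\gamma_s\zeta_n-\sum_{k\ge1}\gamma_uU^{-k}b_u\delta_{n+k}.$$
The remaining conditions in (7) read

$$
\delta_n=\sigma_n(1+r_n)/\Delta. \tag{8}
$$

The right side is a contraction of $\ell^\infty$ with constant at most $\kappa/\Delta<1/2$. This remains true if bounded inhomogeneous terms are added to (7). So the linear problem has a solution operator bounded uniformly in $\sigma$.

Since $2\kappa<\Delta$, we can choose $a>2m|b_s|/(\Delta(1-m))$ so that
$$|\gamma_s|a+\frac2\Delta\sum_{k\ge1}|\gamma_uU^{-k}b_u|=1-c_0\quad\text{with } c_0>0.$$
Suppose $|\zeta_0|\le a$ and $0\le\delta_n\le2/\Delta$ for all $n$. By induction,
$$|\zeta_{n+1}|\le ma+2m|b_s|/\Delta<a,$$
and therefore $|r_n|\le1-c_0$. Thus (8) preserves this set of sequences $\delta$. Its solution has $\delta_n\ge c_0/\Delta$ when $\sigma_n=1$, and $\psi^0\ge c_0$ when $\sigma_n=0$.

Take $R$ greater by 1 than a common bound for these solutions. For small $\theta$, the solution operator of the linear problem turns (7) into a contraction of the $R$-ball in $\ell^\infty$. Its fixed point differs from the linear solution by $O(\theta)$, uniformly in the data. All the strict inequalities persist.

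Finally, if the data converge, every coordinatewise limit point of the solutions solves (7) for the limiting data. Compactness and uniqueness give continuity. $\square$

## 4. Chaos on finite time intervals in general Hamiltonian systems

### 4.1. Hamiltonian systems with discontinuous right-hand side

Let $H_i$ be smooth functions on a symplectic manifold $\mathcal M$, and let $H=\max_iH_i$. Trajectories are understood in the sense of Filippov [8]. The *switching surface* $\mathcal S$ is the set where the maximum is attained at least twice. We write $\{f,\cdot\}$ for differentiation along the Hamiltonian field of $f$. Put

$$
G=F_0=\tfrac12(H_1+H_2),\qquad F=F_1=\tfrac12(H_1-H_2),
$$
$$
A=\{G,F\},\qquad A_i=\{F_i,A\},\qquad A_{ij}=\{F_i,A_j\}\qquad(i,j=0,1).
$$

The Jacobi identity gives $A_{01}=A_{10}$. Define

$$
V=(F,A,A_0,A_1,A_{00},A_{01},A_{11}):\mathcal M\to\mathbb R^7,\qquad B=\bigl(\{F_i,A_{jk}\}\bigr)_{j\le k}:\mathcal M\to\mathbb R^6.
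$$

When a third Hamiltonian is present, put also $K=(K_1,K_2)=(\{H_1,H_3\},\{H_2,H_3\})$.

### 4.2. Formulation of the theorems

Let $\Gamma_k$ be the directed graph formed by two cycles, of lengths 2 and $k$, with one common vertex. Let $\Sigma_k^+$ be its space of right-infinite paths, and let $l$ be the left shift. The topological entropy of $l$ is $\log_2\lambda$, where $\lambda>1$ solves $\lambda^{-2}+\lambda^{-k}=1$. This gives $0.4057\ldots$ for $k=3$ and $0.3471\ldots$ for $k=4$. The graph $\Gamma_3$ is the graph $\widehat\Gamma$ of [1].

**Definition.** A point $x_0$ has a *chaotic vortex of type* $\Gamma_k$ if every neighbourhood of $x_0$ contains a set $\mathcal X$ with the following properties.

**(I)** The trajectory from any point of $\mathcal X$ reaches $x_0$ at a finite time $T>0$. It is unique on $[0,T]$ and stays in $\mathcal X$ on $[0,T)$.

**(II)** Before time $T$ it meets $\mathcal S$ only transversally, at an infinite sequence of instants increasing to $T$.

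**(III)** There is a homeomorphism of $\mathcal X\cap\mathcal S$ onto $\Sigma_k^+\times D^2$, where $D^2$ is an open disc. Its first component $\Psi$ satisfies
$$\Psi\circ\Phi=l\circ\Psi,$$
where $\Phi$ takes a switching point to the next one. The diameter of the image of each fibre of $\Psi$ under $\Phi^j$ tends to zero as $j\to\infty$.

**Theorem 1.** *There is a nonempty open set $\mathcal O_2\subset\mathbb R^6$ such that, for $H=\max(H_1,H_2)$, every point $x_0$ with*
$$V(x_0)=0,\qquad B(x_0)\in\mathcal O_2$$
*has a chaotic vortex of type $\Gamma_4$. The long cycle corresponds to the interruption of an $H_1$-link by a short $H_2$-link. The same holds, with time reversed, for trajectories leaving $x_0$.*

**Theorem 2.** *There is a nonempty open set $\mathcal O_3\subset\mathbb R^6\times\mathbb R^2$ such that, for $H=\max(H_1,H_2,H_3)$, every point $x_0$ with*
$$V(x_0)=0,\qquad H_3(x_0)=H_1(x_0),\qquad (B(x_0),K(x_0))\in\mathcal O_3$$
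*has a chaotic vortex of type $\Gamma_3$. The two cycles correspond to the sequences of links $H_1H_2$ and $H_1H_3H_2$.*

Neither theorem assumes independence of any differentials. The next one shows that their hypotheses cannot be removed by a small perturbation.

**Theorem 3.** *For every $n\ge4$ there is a nonempty $C^4$-open set of pairs $(H_1,H_2)$ on a ball in $\mathbb R^{2n}$ for which the points satisfying Theorem 1 contain a nonempty submanifold of codimension 7. The same holds for triples and Theorem 2, with codimension 8.*

We prove Theorems 1 and 2 together, using Cases A and B respectively. In Case A everything concerning $H_3$, $K$ and the variable $h$ below is omitted.

### 4.3. Descending system of Poisson brackets

Along the field of $G+uF$, with $u=1$ for $H_1$ and $u=-1$ for $H_2$,

$$
\dot F=A,\qquad \dot A=A_0+uA_1,\qquad \dot A_j=A_{0j}+uA_{1j},\qquad \dot A_{jk}=B_{0jk}(x)+uB_{1jk}(x). \tag{9}
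$$

For a solution of the differential equations (1), the vector

$$
V^*=(\phi,\ \eta+N,\ Cz+N_t,\ N_\xi,\ C\xi+N_{tt},\ N_{t\xi},\ N_{\xi\xi})
$$

satisfies (9) with the constant value $B=B^*$, where

$$
(B^*_{000},B^*_{100},B^*_{001},B^*_{101},B^*_{011},B^*_{111})=(N_{ttt},\ C+N_{tt\xi},\ N_{tt\xi},\ N_{t\xi\xi},\ N_{t\xi\xi},\ N_{\xi\xi\xi}).
$$

We introduce a small parameter $\varepsilon\ge0$. In Case A we take $\beta=\alpha^2+\varepsilon$ in $C$ and $N$. In Case B we keep $C,N$ fixed and put $K^*=(8+\varepsilon,-2+\varepsilon)$.

Instead of using the brackets as coordinates, we adjoin copies of them to the system. Choose a chart with $x_0=0$. The *extended system* has variables $x$, $Y\in\mathbb R^7$ and $h,\xi,z,\eta\in\mathbb R$. We write $\phi=Y_1$.

- On an $H_i$-link with $i=1,2$, the point $x$ follows the field of $H_i$, and $Y$ satisfies (9) in place of $V$. Also $\dot h=K_i(x)$, $\dot\xi=u$, $\dot z=\xi$, $\dot\eta=Cz$.
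- On an $H_3$-link, $x$ follows the field of $H_3$ and $\dot Y=\{H_3,V\}(x)$. The variables $h,\xi,z,\eta$ are constant.

**Lemma 4.** *Suppose that a solution of the extended system, with any sequence of links, tends to zero as $t\to-0$. Then $Y=V(x)$ and $h=H_3(x)-H(x_0)$ along it.*

*Proof.* The difference $Y-V(x)$ satisfies a homogeneous linear system with bounded coefficients and tends to zero. By Gronwall's inequality it vanishes. The difference $h-H_3(x)$ is constant. $\square$

Let $E$ consist of the last six components of $Y-V^*$ and of $h-5\xi-(3+\varepsilon)t$. If $B(x)$ and $K(x)$ are replaced by $B^*$ and $K^*$, then on $H_1$- and $H_2$-links $E$ satisfies a homogeneous, strictly triangular linear system. On $E=0$ we recover the differential equations (1).

### 4.4. Blow-up and the Poincaré map

Give $t,\xi,h$ weight 1, $z$ weight 2, $\eta$ weight 3, and $Y$ the weights $(4,3,2,2,1,1,1)$. Give $x$ weight $1/2$. Let $\mu=(c\nu)^2$, where $c>0$ is a small constant and $\nu>0$ is a new variable. Divide each variable by $\mu$ raised to its weight, keeping the same notation.

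On $H_1$- and $H_2$-links the equations keep their form, with two changes. The functions $B,K$ are evaluated at $c\nu x$, and $\dot x=c\nu X_i(c\nu x)$, where $X_i$ is the field of $H_i$.

On an $H_3$-link we use as parameter $\tau$ the original time divided by $\mu^4$. Then
$$\frac{d\phi}{d\tau}=\tfrac12(K_2-K_1)(c\nu x).$$
The derivative of every other variable, including $t$, is $c\nu$ times a smooth function, because its weight is at most 3.

All these equations extend smoothly to all small values of $c\nu$, of either sign. At $c=0$ they depend on the Hamiltonians only through $B(x_0)$ and $K(x_0)$.

Take the section $t=-6$, $\phi=0$, with coordinates $p=(\nu,x,E,\xi,z,\eta)$. Let $p_\varepsilon$ be the point given by Lemma 1 and $\nu=x=E=0$, and write $p_*$ for $p_\varepsilon$ at $\varepsilon=0$. For $(p,\delta)$ near $(p_*,0)$ we define a *block* of links starting at $p$, and a number $\psi(p,\delta)$. Negative $\delta$ means that the corresponding flow is followed backwards.

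**Case A.** Follow $H_1$ until an instant $t'$ near $t_*$, and then $H_2$ for time $\delta$. Next follow $H_1$ until $\phi=0$ near $t=-5$, and $H_2$ until $\phi=0$ near $t=-3$. The instant $t'$ is fixed by requiring that $\dot\phi=Y_2$ have mean zero on the inserted link; for $\delta=0$ this means $Y_2(t')=0$. Put $\psi=\phi(t')$.

**Case B.** Follow $H_1$ until an instant $t'$ near $-5$. Then follow $H_3$ for $\tau$ from $0$ to $\delta$, and $H_2$ until $\phi=0$ near $t=-3$. The instant $t'$ is fixed by

$$
2\phi(t')=-\int_0^\delta K_2\,d\tau. \tag{10}
$$

Put $\psi=-h(t')$.

The implicit function theorem determines all these instants smoothly. Indeed, the zeros of $\phi$ at $-5$ and $-3$ are simple, and in Case A we have (4).

The block ends at $t=-6\varrho$ with $\varrho$ close to $1/2$. Replacing $\mu$ by $\varrho\mu$, that is, $\nu$ by $\sqrt\varrho\,\nu$, brings its endpoint back to the section. Denote the resulting point by $P(p,\delta)$.

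Let $(P_\varepsilon,\psi_\varepsilon)$ be these maps for $c=0$, $B(x_0)=B^*$ and $K(x_0)=K^*$. By Lemma 1, $P_\varepsilon(p_\varepsilon,0)=p_\varepsilon$. The number
$$\omega_\varepsilon=\psi_\varepsilon(p_\varepsilon,0)$$
tends to zero with $\varepsilon$ and is positive for small $\varepsilon>0$. In Case A it is the local minimum of $16v(1-v)((v-\alpha)^2+\varepsilon)$ near $v=\alpha$. In Case B it is $5\varepsilon$.

**Lemma 5.** *In suitable linear coordinates, the differential of $(P_\varepsilon,\psi_\varepsilon)$ at $\varepsilon=0$ and $(p_*,0)$ is the linear part of a pair $(P^0,\psi^0)$ satisfying the hypotheses of Lemma 3.*

*Proof.* The differential multiplies $\nu$ by $2^{-1/2}$ and $x$ by $2^{1/2}$. These variables do not affect the others or $\psi$. On $E$ it acts by a triangular matrix with diagonal entries in $\{2,4,8\}$. The parameter $\delta$ does not enter these three components.

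It remains to consider the invariant subspace $\nu=x=E=0$, which carries the model system. Each nearby model solution has exactly one nearby dilate starting on the section. Transporting variations to $t_*$ therefore identifies this subspace with $\mathbb R^4/\mathbb Re$. We claim that the differential there is

$$
q\mapsto M(q+b\delta),\qquad \psi=\gamma q+d\delta,
$$

with $b,\gamma,d$ as in (5).

In Case A the inserted link changes $\xi$ by $-2\delta$, and changes no other variable to first order. Since $\dot\phi(t_*)=0$, the variation of $\psi$ is $q_4$. This proves the claim.

In Case B we have $K=(8,-2)$, so (10) reads $\phi(t')=\delta$. The end of the first link is delayed by $\delta t=(q_4-\delta)/s$. Hence the variation of $\psi=-5\xi-3t$ is
$$-5q_1-8\,\delta t=\gamma q+d\delta.$$
The delay adds $2\,\delta t$ to $q_1$, and the $H_3$-link adds $-5\delta$ to $q_4$. The outgoing variation is thus $J(s)(q+b\delta)$, as claimed.

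By Lemma 2, the full differential has exactly two contracting directions, the $\nu$-axis and the eigenline of $m$. Its other eigenvalues have modulus greater than 1. The stable and unstable parts of $b$ are $b_m$ and $b_\Lambda$. In the notation of Lemma 3,
$$\Delta=\chi-d,\qquad \kappa=|\chi|\left(\frac m{1-m}+\frac1{\Lambda-1}\right).$$
The required inequality is (6). $\square$

**Lemma 6.** *Let $(p,\delta,\varepsilon,c)$ be close to $(p_*,0,0,0)$, and let $B(x_0),K(x_0)$ be close to $B^*,K^*$. Suppose that either $\delta=0<\psi$ or $\psi=0<\delta$. Then $\phi$ has the sign of $u$, and $h<0$, inside every $H_1$- and $H_2$-link of the block. All zeros of $\phi$ on these links are simple.*

*Proof.* Away from $t_*$ this follows from Section 2.2 by continuity.

In Case A, (4) shows that $\phi$ is strictly convex near $t_*$. If $\delta=0$, its minimum there is $\psi>0$. If $\delta>0$, it vanishes at $t'$ and $t'+\delta$. These zeros are simple, and nearby $\phi$ is negative exactly between them.

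In Case B, the function $h$ increases before $t'$, is constant on the $H_3$-link, and decreases afterwards. Its maximum near $t_*$ is $-\psi\le0$. The function $\phi$ is strictly decreasing there. By (10), its values at the two ends of the $H_3$-link are
$$-\tfrac12\int_0^\delta K_2\,d\tau\ge0\qquad\text{and}\qquad-\tfrac12\int_0^\delta K_1\,d\tau\le0.\qquad\square$$

### 4.5. Conclusion of the proof of Theorems 1 and 2

*Choice of the open sets.* Take $a,R,\theta$ from Lemmas 3 and 5. Move the origin of the section to $p_\varepsilon$, and divide $p-p_\varepsilon$, $\delta$ and $\psi$ by $\omega_\varepsilon$. As $\varepsilon\to+0$, the resulting maps converge to $(P^0,\psi^0)$ in $C^1$ on the ball of radius $R$.

Fix $\varepsilon>0$ for which the distance is less than $\theta/3$ and the ball lies within the range of Lemma 6. Choose a neighbourhood $\mathcal O_2$ of $B^*$, or $\mathcal O_3$ of $(B^*,K^*)$, on which the distance at $c=0$ is less than $2\theta/3$ and Lemma 6 remains applicable. These choices do not depend on the Hamiltonians. They do not depend on $\dim\mathcal M$ either, because at $c=0$ the $x$-component of $P$ is just $x/\sqrt\varrho$.

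For given Hamiltonians satisfying the hypotheses, take $c>0$ small enough that the distance is less than $\theta$. Lemma 3 now applies.

*Construction of the trajectories.* Let $\sigma\in\{0,1\}^{\mathbb N_0}$, $0<\nu_0\le1$ and $|\zeta_0|\le a$. Take the sequence $(p_n,\delta_n)$ from Lemma 3. Since $\varrho$ is close to $1/2$, we have $0<\nu_{n+1}<\frac34\nu_n$. In the original variables, the blocks join into a solution of the extended system on $[-6\mu_0,0)$, which tends to zero. By Lemma 4, its variable $\phi$ equals $F(x)$, and $h=H_3(x)-H(x_0)$.

On each link the Hamiltonian being followed is constant. Its value is the same on consecutive $H_1$- and $H_2$-links. At a direct switching this holds because $F=0$. Across an $H_3$-link it holds because, by (10), $H_2$ increases by $2F=H_1-H_2$ evaluated at the start of that link. Since $x(t)\to x_0$, the common value is $H(x_0)$.

Lemma 6 now shows that inside an $H_1$- or $H_2$-link the Hamiltonian being followed is the unique maximal one. On an $H_3$-link we have $h=-\psi=0$. There $H_1$ decreases from $H(x_0)$ and $H_2$ increases to $H(x_0)$, so $H_3$ is the unique maximal one inside the link. Thus $x(t)$ is a trajectory of $H$.

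At each switching exactly two Hamiltonians $H_i,H_j$ are maximal, and $\{H_i,H_j\}\ne0$. This bracket is the derivative of $H_j-H_i$ along both fields. The crossing is therefore transversal, and the Filippov solution is unique in both time directions. Also $x(t)\ne x_0$ for $t<0$, since $F$ and $A$ never vanish simultaneously along the trajectory.

Let $\mathcal X$ be the union of these trajectories over all $\sigma$ and all $(\nu_0,\zeta_0)$ in the open rectangle $Q=(0,1)\times(-a,a)$. Properties (I) and (II) hold. Decreasing $c$ places $\mathcal X$ in any prescribed neighbourhood of $x_0$.

*The coding.* We have $(\nu_1,\zeta_1)\in Q$. By uniqueness in Lemma 3, deleting the first block gives the trajectory with data $(l\sigma,\nu_1,\zeta_1)$. Every point of $\mathcal X\cap\mathcal S$ is therefore the $j$-th switching point, counted from $j=0$, of the first block of some trajectory of the family.

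A block has two links if $\sigma_0=0$ and $k$ links if $\sigma_0=1$, where $k=4$ in Case A and $k=3$ in Case B. So the pairs $(j,\sigma)$ are naturally identified with the paths in $\Sigma_k^+$. We obtain a continuous surjection
$$\Theta:\Sigma_k^+\times Q\to\mathcal X\cap\mathcal S,$$
under which $\Phi$ covers the shift.

To see that $\Theta$ is injective, note that a point determines its trajectory and the remaining time $T$. The beginnings of blocks can be recognized along this trajectory. They are the switchings from $H_2$ to $H_1$ at which $A/T^3$ is close to $16\beta/6^3$. The only other switchings from $H_2$ to $H_1$ are the ends of inserted links in Case A, and there $A/T^3$ is arbitrarily small for small $\varepsilon$.

By uniqueness in both time directions, the point thus determines $j$, $\sigma$ and $\mu_0$. The variables $Y,h$ are determined by Lemma 4. The variables $\xi,z,\eta$ are determined by the links and their zero limits. Hence $\nu_0$ and $\zeta_0$ are determined as well.

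The same argument shows that $\Theta$ is continuous and injective on $\Sigma_k^+\times(0,1]\times[-a,a]$. Its values tend uniformly to $x_0$ as $\nu_0\to0$. It is therefore a proper injection into $\mathcal M\setminus\{x_0\}$, and hence a homeomorphism onto its image. The diameters in (III) tend to zero because $\nu_n\le(3/4)^n$. This proves (III).

Finally, changing the sign of the symplectic form reverses time, preserves the condition $V(x_0)=0$, and leaves $B$ unchanged. This gives the last assertion of Theorem 1. $\square$

**Remark 1.** In Theorem 1, suppose that $\sigma$ contains infinitely many ones. The ratio of the length of an $H_2$-link to that of the preceding $H_1$-link is then infinitely often close to 0 and infinitely often close to 2. So the asymptotically geometric regime of [2, 3] is not the only stable behaviour on a smooth switching hypersurface.

### 4.6. Structural stability

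*Proof of Theorem 3.* It suffices to treat $n=4$, since further canonical pairs can be added as dummy variables. Take $C,N,\varepsilon$ as fixed above, and let $\widetilde N$ be a homogeneous quartic with $\widetilde N_\xi=N$. Use canonical coordinates $(q_i,p_i)$ on $\mathbb R^8$, and evaluate $N,\widetilde N$ at $(t,\xi)=(q_1,q_2)$. Put $H_{1,2}=G\pm F$, where

$$
F=p_2,\qquad G=p_1+q_2p_3-\tfrac16q_2^3p_4+\tfrac C2q_3^2-\widetilde N-\tfrac12q_2^2q_4.
$$

Direct differentiation gives

$$
\begin{gathered}
A=-p_3+N+q_2q_4+\tfrac12q_2^2p_4,\qquad A_0=Cq_3+N_t+\tfrac1{12}q_2^4,\qquad A_1=N_\xi+q_4+q_2p_4,\\
A_{00}=Cq_2+N_{tt},\qquad A_{01}=N_{t\xi}+\tfrac13q_2^3,\qquad A_{11}=N_{\xi\xi}+p_4.
\end{gathered}
$$

Thus $V(0)=0$ and $B(0)=B^*$. At the origin the differentials of $F,A,A_0,A_1$ are $dp_2$, $-dp_3$, $C\,dq_3$, $dq_4$, and only $dA_{11}$ contains $dp_4$. For $\alpha=\beta=0$ the linear parts of $A_{00}$ and $A_{01}$ are $-24q_1-54q_2$ and $-18q_1-48q_2$, with determinant $180$. Since $\alpha,\beta$ may be taken arbitrarily small, $dV(0)$ has rank 7.

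For three Hamiltonians put
$$H_3=G+p_1+5q_2+(3+\varepsilon)q_1.$$
Then $H_3(0)=H_1(0)$ and $K(0)=K^*$. The differential of $H_3-H_1$ contains $dp_1$, which does not occur in $dV(0)$. So $(V,H_3-H_1)$ has rank 8 at the origin. In particular, three smoothness domains meet along a stratum of codimension 2, as in [1].

The functions $V,dV,B,K$ depend continuously on the Hamiltonians in the $C^4$ topology. By the implicit function theorem, the zero sets persist as nonempty submanifolds of codimension 7 and 8. Near the origin the open conditions on $B$ and $K$ persist as well. $\square$

**Remark 2.** The function $G+|F|$ above is the maximized Hamiltonian of the problem

$$
\int\left(\widetilde N(q_1,q_2)+\tfrac12q_2^2q_4-\tfrac C2q_3^2\right)dt\to\min,\qquad \dot q=\left(1,\ u,\ q_2,\ -\tfrac16q_2^3\right),\qquad |u|\le1.
$$

Hence chaotic Pontryagin extremals occur for an open set of control-affine problems with a scalar control and a four-dimensional state.
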